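\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\glN}{{\widehat{\mathfrak{gl}}_N}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\sT}{\mathsf T}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}
\allowdisplaybreaks

\title{Non-Stationary Difference Equation and Chainsaw Quivers:\\
Generalization to All Non-Exceptional Affine Types}
\author{Claude}
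\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a non-stationary difference equation for each of the seven infinite families of affine Dynkin diagrams, and prove that it is solved by the $K$-theoretic partition function of the corresponding chainsaw quiver. The untwisted families are the five-dimensional gauge theories $U(N)$ with $2N$ flavors, $Sp(N)$ with $2N+4$ flavors and $SO(n)$ with $n-4$ flavors, in the presence of a full surface defect. In type $A$ the theorem is equivalent to the conjecture of Awata et al.\ on the affine Laumon partition function. In type $C_1^{(1)}$ it gives an equation of Shakirov's form for $SU(2)$ with six flavors. The equation determines the partition function and implies its convergence. The proof uses Hall--Littlewood polynomials, and includes an evaluation of their integrals over the symplectic group.
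\end{abstract}

\section{Introduction}

Awata, Hasegawa, Kanno, Ohkawa, Shakirov, Shiraishi and Yamada \cite{III} attached to $\glN$ the non-stationary difference equation
\begin{equation}\label{glN}
\cH^{\glN}\psi=\psi,\qquad
\cH^{\glN}=q^{\frac12\Delta}\cdot\cA_L\cdot\cA_C\cdot\cA_R\cdot q^{\frac12\Delta}\cdot\sT,
\end{equation}
for a power series $\psi$ in $x_i$, $i\in\bZ/N\bZ$. With $\vp(x)=(x;q)_\infty$, $\vt_i=x_i\partial/\partial x_i$ and $\vt_i'=\vt_i-\vt_{i-1}$, the ingredients are
\begin{gather}
\Delta=\sum_{i=1}^N\binom{\vt_i'}2,\qquad
\sT=\prod_{i=1}^N\kappa^{\vt_{i-1}}b_i^{\vt_i'},\label{DeltaT}\\
\cA_L^{-1}={:}\prod_i\frac1{\vp(x_iq^{-\vt_i'})}{:},\qquad
\cA_C=\prod_i\frac1{\vp(d_ix_i)\vp(\overline d_ix_i)},\qquad
\cA_R={:}\prod_i\vp\bigl(d_i\overline d_ix_iq^{\vt_i'}\bigr){:}.\nonumber
\end{gather}
Their main claim \cite[Conjecture 1.6]{III} is that \eqref{glN} is solved by the affine Laumon partition function, which counts $U(N)$ instantons with $2N$ flavors and a full surface defect. For $N=2$ the equation is Shakirov's \cite{Sh}. It quantizes the $q$-Painlev\'e VI equation \cite{I}, and the claim was proved in \cite{II}. The function and its equation for general $N$ are the subject of a recent preprint of Di Francesco and Kedem \cite{DFK2}, and we claim no priority for the type $A$ statement.

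In this paper we show that this statement is one case of a theorem which holds for all non-exceptional affine types. To our knowledge, no such equation with matter was known for the symplectic and orthogonal series. We first describe the quivers and the Hamiltonian.

\begin{Definition}[quivers]\label{def:quiver}
A \emph{quiver} is either a cycle with nodes $i\in\bZ/N\bZ$ or a chain with nodes $0,1,\dots,N$, where $N\ge1$. For $1\le i\le N$, the edge $i$ joins the nodes $i-1$ and $i$ and carries a Coulomb parameter $b_i$. Each end of a chain has type B, C or D, and we require $N\ge2$ if type D occurs. All other nodes have type A.

A node of type A carries two masses $\alpha_i,\beta_i$. A node of type C carries three masses $\alpha_i,\beta_i,\gamma_i$ and a discrete theta angle $\epsilon_i\in\{0,1\}$. If the node $N$ has type D, the mass $\alpha_{N-1}$ is absent. If the node $0$ has type D, the mass $\beta_1$ is absent.
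\end{Definition}

There are seven possibilities:
\begin{center}
\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{c|cccc|ccc}
ends & cycle & CC & DB & DD & DC & CB & BB\\ \hline
diagram & $A_{N-1}^{(1)}$ & $C_N^{(1)}$ & $B_N^{(1)}$ & $D_N^{(1)}$ & $A_{2N-1}^{(2)}$ & $A_{2N}^{(2)}$ & $D_{N+1}^{(2)}$\\
gauge group & $U(N)$ & $Sp(N)$ & $SO(2N+1)$ & $SO(2N)$ & \multicolumn{3}{c}{twisted}\\
masses & $2N$ & $2N+4$ & $2N-3$ & $2N-4$ & $2N$ & $2N+1$ & $2N-2$
\end{tabular}
\end{center}

We attach a variable $x_i$ to each node and an auxiliary variable $z_i$ to each edge. Put
\[
\ell_i=z_i,\qquad r_i=\kappa/z_{i+1},\qquad u_i=\ell_ir_i,
\]
with $\ell_0=r_N=1$ for a chain. The $q$-Borel transformation in $z$, followed by evaluation at $z=b$, is the linear functional
\begin{equation}\label{bracket}
\bigl\langle z_1^{n_1}\cdots z_N^{n_N}\bigr\rangle=\prod_{i=1}^N b_i^{n_i}q^{\binom{n_i}2},\qquad n_i\in\bZ .
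\end{equation}

\begin{Definition}[non-stationary Hamiltonian]\label{def:H}
For a formal power series $f(x)$ we set
\begin{equation}\label{H}
(\cH^\epsilon f)(x)=\Bigl\langle\,\prod_iR_i\cdot f\bigl(\{u_ix_i\}\bigr)\Bigr\rangle .
\end{equation}
The factor $R_i$ depends on the type of the node. Omitting the index $i$, it is
\begin{align*}
R^{\rm A}&=\frac{\vp(\alpha\beta ux^2)}{\vp(x)\vp(\alpha\beta x)\vp(\alpha\ell x)\vp(\beta rx)},
&R^{\rm B}&=\frac{\vp(-q^{1/2}ux^2)}{\vp(x^2)},\\
R^{\rm C}&=\frac{\vp(\alpha\beta\gamma ux^2)}{\vp(\gamma^\epsilon x)\vp(\alpha\beta\gamma^\epsilon x)\vp(\alpha\gamma^{1-\epsilon}x)\vp(\beta\gamma^{1-\epsilon}x)},
&R^{\rm D}&=\frac{\vp(u^2x^2)}{\vp(x^2)}.
\end{align*}
Next to an end of type D, the absent mass is replaced in $R^{\rm A}$ by
\begin{equation}\label{fork}
\alpha_{N-1}\to\kappa u_Nx_N^2,\qquad\text{respectively}\qquad\beta_1\to\kappa u_0x_0^2 .
\end{equation}
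\end{Definition}

\subsection{Several remarks}

{\bf 1.1.1.} The Hamiltonian has a normal ordered form. Let $\mathcal R(x;b)=\langle\prod_iR_i\rangle$. Since $\binom{n+m}2=\binom n2+\binom m2+nm$, we have
\[
\cH^\epsilon={:}\mathcal R\bigl(x;\{b_iq^{\vt_i'}\}\bigr){:}\cdot q^\Delta\cdot\sT ,
\]
where $\Delta$ and $\sT$ are given by \eqref{DeltaT} for chains as well. In particular $\cH^\epsilon x^k=E_kx^k+(\text{higher terms})$, with
\begin{equation}\label{Ek}
E_k=\prod_{i=1}^Ng_i(k_{i-1},k_i),\qquad
g_i(k,l):=\bigl\langle r_{i-1}^k\ell_i^l\bigr\rangle=\kappa^kb_i^{l-k}q^{\binom{l-k}2}.
\end{equation}

\noindent{\bf 1.1.2.} Consider type $C_1^{(1)}$, that is, $SU(2)$ with six flavors. Let $\cA^\epsilon$ be the reciprocal of the product of the eight factors in the denominators of $R_0$ and $R_1$, and let $\vt=\vt_1-\vt_0$. Then
\begin{equation}\label{six}
\cH^\epsilon=\cA^\epsilon\cdot q^{\frac14\vt^2}\cdot\frac{\vp(XY)}{\vp(X)\vp(Y)}\cdot q^{\frac14\vt^2-\frac12\vt}\cdot\sT ,
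\end{equation}
where $X=-q^{-1}b_1\alpha_1\beta_1\gamma_1x_1^2$ and $Y=-\kappa b_1^{-1}\alpha_0\beta_0\gamma_0x_0^2$. To see this, expand the two numerators in \eqref{H} and use \eqref{AB} below together with
\[
\tbinom a2+\tbinom c2+\tbinom{n+a-c}2=\tfrac14(n+2a-2c)^2+ac-a+\tfrac14n^2-\tfrac12n .
\]
Like Shakirov's operator for four flavors, \eqref{six} is a product of $q$-exponentials, two Gaussians and a shift.

\subsection{Partition function: Main theorem}

The orthogonal and symplectic ADHM quotients have no stability parameter, so we define the partition function by an integral over compact groups, as in \cite{NS}. Assume that
\begin{equation}\label{domain}
0<|q|,|\kappa|<1,\qquad |q\kappa|<|b_i|<1 .
\end{equation}

\begin{Definition}[partition function]\label{def:Z}
Let $G_i(k)$ be $U(k)$ in type A, $O(k)$ in type C, and $USp(k)$ with $k$ even in types B and D. With normalized Haar measures, we define
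\begin{equation}\label{Z}
\cZ^\epsilon(x)=\sum_k\cZ_k^\epsilon x^k,\qquad
\cZ_k^\epsilon=\int_{\prod_iG_i(k_i)}\ \prod_{i=1}^NK_i(V_{i-1},V_i)\prod_i\omega_i(V_i)\,dV_i .
\end{equation}
The edge factor is
\[
K_i(U,V)=\frac{\det(1-q\kappa\,U\otimes V^{-1})}{\det(1-\kappa\,U\otimes V^{-1})\det(1-b_iV^{-1})\det(1-q\kappa b_i^{-1}U)},
\]
and the node factors, with the absent masses set to zero, are
\begin{align*}
\omega^{\rm A}&=\frac{\det(1+\alpha V)\det(1+\beta V^{-1})}{\det(1-q\,V\otimes V^{-1})},
&\omega^{\rm B}&=\frac{\omega^{\rm D}}{\det(1-q^{1/2}V)},\\
\omega^{\rm C}&=(\det V)^\epsilon\,\frac{\det(1+\alpha V)\det(1+\beta V)\det(1+\gamma V)}{\det(1-q\,S^2V)},
&\omega^{\rm D}&=\frac1{\det(1-q\wedge^2V)}.
\end{align*}
\end{Definition}

For the cycle, \eqref{Z} is the Molien--Weyl integral of the chainsaw quiver \cite{FR1} with matter inserted. For CC and DD it is that of the quadratic chainsaw quivers of \cite{FR2}. At an end of type B we have added one vector, which accounts for the zero weight of the vector representation of $SO(2N+1)$.

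\begin{Theorem}\label{main}
For every quiver of Definition~{\rm\ref{def:quiver}} and for all values of the masses,
\begin{equation}\label{eq:main}
\cZ^\epsilon=\cH^\epsilon\cZ^{1-\epsilon},
\end{equation}
where $1-\epsilon$ means that the theta angle is changed at every end of type {\rm C}. If there is no such end, the equation reads $\cH\cZ=\cZ$.
\end{Theorem}

\begin{Corollary}\label{cor}
$\cZ^\epsilon$ is the only solution of $\cH^\epsilon\cH^{1-\epsilon}f=f$ with $f(0)=1$, and its coefficients are rational in $q^{1/2}$, $\kappa$, $b_i$ and the masses. The series converges near $x=0$ for $0<|q|,|\kappa|<1$, arbitrary masses, and all $b_i\in\mathbb C^\times$ such that $E_k^2\ne1$ for every $k\ne0$.
\end{Corollary}

Flavors are removed by setting masses to zero. For instance, in type $C_N^{(1)}$ with no masses and $\epsilon=0$, the coefficients $\cZ_k$ are the characters of the affine symplectic zastava spaces, by \cite[Section 2]{FR2}. Corollary~\ref{cor} then gives $\cZ=\prod_i\vp(x_i)^{-1}\cdot(q^\Delta\sT)^2\cZ$, a fermionic recursion of the kind studied in \cite{BF,FFJMM}.

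\subsection{Relation to the affine Laumon and Nekrasov functions}

For the cycle, the integrand of \eqref{Z} does not vanish at the origin, and $\cZ$ differs from the affine Laumon partition function by an explicit operator.

\begin{Theorem}\label{typeA}
For the cycle, put $\alpha_i=-\overline d_i/b_i$, $\beta_i=-b_i/d_i$, and replace $x_i$ by $d_ix_i$ in $\cH$ and $\cZ$. Let $\psi$ be the affine Laumon partition function of {\rm\cite[Conjecture 1.6]{III}}, recalled in \eqref{psi}, and let $\Lambda=x_1\cdots x_N$. Then
\[
\cH\,\cU=\cU\,\cH^{\glN},\qquad\cZ=\cU\psi,\qquad\text{where}\quad
\cU=\frac1{(\kappa^N\Lambda;\kappa^N)_\infty}\cdot\cA_L^{-1}\cdot q^{-\frac12\Delta}.
\]
Hence Theorem~{\rm\ref{main}} for the cycle is equivalent to $\cH^{\glN}\psi=\psi$.
\end{Theorem}

In each untwisted type, the ordinary Nekrasov partition function is a limit of ratios of coefficients of $\cZ$ (Proposition~\ref{Nek}). It is therefore also determined by the linear equation \eqref{eq:main}. The numbers $2N$, $2N+4$ and $n-4$ are the largest numbers of flavors for which the Nekrasov integrand, including the Weyl density, stays bounded as an eigenvalue tends to $0$ or $\infty$. We do not treat more flavors than this, nor the exceptional groups.

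\subsection{Organization of the paper}

Section~\ref{sec:HL} collects the formulas for Hall--Littlewood polynomials that we need and evaluates the symplectic integral. In Section~\ref{sec:proof} we expand $\cZ$ as a sum over tuples of partitions and identify $\cH$ with the operator that adds a first column to each of them. Theorem~\ref{typeA} is proved in Section~\ref{sec:A}, and the defect is removed in Section~\ref{sec:Nek}.

Several ingredients come from earlier work. Chainsaw integrals were expanded in Hall--Littlewood polynomials by Crew, Dorey and Zhang \cite[Appendix B]{CDZ}. Sums of the same shape define the periodic and free boundary processes of He and Wheeler \cite{HW1,HW2}. The edge factor is expanded by an identity of Warnaar \cite{W1}. Our use of Rogers--Szeg\H o polynomials at an orthogonal node follows Warnaar \cite{W2} and Venkateswaran \cite{Ve}.

\subsection{Notations and convention}

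We write $(q)_m=(q;q)_m$ and $\qb Mm=(q)_M/(q)_m(q)_{M-m}$, which is zero for $m>M$. Normal ordering is defined by ${:}F(x,\vt){:}\,x^k=F(x,k)x^k$. The $q$-binomial theorem gives
\begin{gather}
\sum_{a,c\ge0}\frac{q^{ac}X^aY^c}{(q)_a(q)_c}=\frac{\vp(XY)}{\vp(X)\vp(Y)},\label{AB}\\
\sum_{p=0}^m\frac{(-1)^pq^{\binom{p+1}2+p(M-m)}}{(q)_p(q)_{m-p}}=\qb Mm,\qquad M,m\ge0.\label{qbin}
\end{gather}
The Rogers--Szeg\H o polynomials $H_m(a,b)=\sum_i\qb mia^{m-i}b^i$ satisfy the $q$-Mehler formula \cite[Chapter 3]{An}
\begin{equation}\label{Mehler}
\mathsf M(a,b;c,d):=\sum_{m\ge0}\frac{H_m(a,b)H_m(c,d)}{(q)_m}=\frac{\vp(abcd)}{\vp(ac)\vp(ad)\vp(bc)\vp(bd)} .
\end{equation}
A signature of length $k$ is a sequence of integers $\lambda_1\ge\dots\ge\lambda_k$. The multiplicity of $j\in\bZ$ in $\lambda$ is $m_j(\lambda)$. A partition is regarded as a signature by adding zeros, and $\lambda'$ denotes its conjugate.

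\section{Hall--Littlewood polynomials and classical groups}\label{sec:HL}

\subsection{Basic formulas}

For a signature $\lambda$ and a matrix $V$ with eigenvalues $v_1,\dots,v_k$, put
\begin{equation}\label{defQ}
Q_\lambda(V)=(1-q)^k\sum_{w\in S_k}w\Bigl(v^\lambda\prod_{a<c}\frac{v_a-qv_c}{v_a-v_c}\Bigr),\qquad
P_\lambda=\frac{Q_\lambda}{\prod_{j\in\bZ}(q)_{m_j(\lambda)}} .
\end{equation}
We set $P_\lambda=0$ for a partition with more than $k$ parts. The orthogonality relation \cite{Mac,Ve} is
\begin{equation}\label{orth}
(P_\lambda,Q_\mu)=\delta_{\lambda\mu},\qquad
(f,g):=\int_{U(k)}\frac{f(V^{-1})g(V)}{\det(1-q\,V\otimes V^{-1})}\,dV .
\end{equation}
We allow $g$ to be a formal infinite combination of the $P_\lambda$. The Pieri rule \cite[III, (3.2)]{Mac} is
\begin{equation}\label{Pieri}
\det(1+\alpha V)P_\mu=\sum_\lambda\prod_j\alpha^{a_j}\qb{m_j(\lambda)}{a_j}P_\lambda ,
\end{equation}
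where $\mu$ is obtained from $\lambda$ by lowering $a_j$ of the parts equal to $j$ by one, for every $j$. For a sequence $t=(t_j)_{j\in\bZ}$ define $\Phi(t;V)=\sum_\lambda t_{\lambda_1}\cdots t_{\lambda_k}P_\lambda(V)$. Then \eqref{Pieri} gives
\begin{equation}\label{PieriPhi}
\det(1+\alpha V)\,\Phi(t;V)=\sum_\lambda\prod_jH_{m_j(\lambda)}(t_j,\alpha t_{j-1})\,P_\lambda(V).
\end{equation}

Warnaar's identity \cite[Theorem 1.1]{W1} states that
\[
\sum_{\lambda,\mu}\prod_{j\ge1}q^{\binom{\lambda_j'}2+\binom{\mu_j'}2-\lambda_j'\mu_j'}P_\lambda(\xi)P_\mu(\eta)
=\prod_a\frac1{1-\xi_a}\prod_c\frac1{1-\eta_c}\prod_{a,c}\frac{1-\xi_a\eta_c}{1-q^{-1}\xi_a\eta_c},
\]
where $\lambda,\mu$ run over partitions. Taking $\xi=q\kappa b_i^{-1}U$ and $\eta=b_iV^{-1}$, we obtain
\begin{equation}\label{Kexp}
K_i(U,V)=\sum_{\lambda,\mu}\prod_{j\ge1}g_i(\lambda_j',\mu_j')\,P_\lambda(U)P_\mu(V^{-1}).
\end{equation}
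In the domain \eqref{domain} we have $|g_i(k,l)|\le\varrho^{\max(k,l)}$ with $\varrho=\max(|\kappa|,|b_i|,|q\kappa/b_i|)<1$. On unitary matrices of fixed size, $P_\lambda$ grows at most polynomially in $|\lambda|$. So \eqref{Kexp} converges absolutely and uniformly there.

\subsection{Orthogonal integral}

The next lemma is known \cite{Ve}. We include a short derivation in our normalization.

\begin{Lemma}\label{lem:O}
Let $\Omega^\epsilon=\sum P_\lambda$, summed over the signatures with all parts congruent to $\epsilon$ modulo $2$. For a symmetric Laurent polynomial $f$ and a finite list of numbers $m$,
\begin{equation}\label{Oint}
\int_{O(k)}\frac{f(V)(\det V)^\epsilon\prod_m\det(1+mV)}{\det(1-q\,S^2V)}\,dV=\Bigl(f,\ \prod_m\det(1+mV)\cdot\Omega^\epsilon\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
On $O(k)$ we have $\det(1+mV)=\det(1+mV^{-1})$, and multiplication by $\det V$ shifts all parts by one. So we may absorb these factors into $f$, and assume that $\epsilon=0$ and the list is empty.

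The integral of a Schur function $s_\lambda$ over $O(k)$ is $1$ if all parts of $\lambda$ are even, and $0$ otherwise. The sum of $s_\lambda$ over even partitions is $1/\det(1-S^2V)$. Hence, for a virtual character $h$ of $U(k)$ and all large $n$,
\[
\int_{O(k)}h\,dV=\int_{U(k)}\frac{h\cdot(\det V)^{2n}}{\det(1-S^2V^{-1})}\,dV,
\]
where the denominator is expanded and integrated termwise. We apply this, order by order in $q$, to $h=f\det(1-q\wedge^2V^{-1})/\det(1-q\,V\otimes V^{-1})$, which restricts to the required integrand on $O(k)$. By \cite[III.5, Example 2]{Mac}, $\det(1-q\wedge^2V)/\det(1-S^2V)$ is the sum of $P_\lambda$ over even partitions. Now use \eqref{orth} and let $n\to\infty$.
\end{proof}

The function $\det(1-V^2)$ vanishes on every component of $O(k)$ except $SO(k)$ with $k$ even. By the Weyl integration formula,
\begin{equation}\label{OSp}
\int_{O(k)}f(V)\det(1-V^2)\,dV=\int_{USp(k)}f(V)\,dV,
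\end{equation}
with the right-hand side read as zero for odd $k$. Moreover $\det(1-q\,S^2V)=\det(1-qV^2)\det(1-q\wedge^2V)$. Therefore a node of type B is a node of type C with
\begin{equation}\label{BfromC}
(\alpha,\beta,\gamma)=(1,-1,q^{1/2}),
\end{equation}
for either value of $\epsilon$. A node of type D corresponds to the four masses $\pm1,\pm q^{1/2}$. This is one more than type C allows, so it needs a separate formula.

\subsection{Symplectic integral}

\begin{Theorem}\label{thm:Sp}
For a signature $\rho$ of even length $k$,
\begin{equation}\label{Spint}
\int_{USp(k)}\frac{P_\rho(V)\,dV}{\det(1-q\wedge^2V)}
=\sum_{n,p}\ \prod_{j\in\bZ}\frac{(-1)^{p_j}q^{\binom{p_j+1}2+p_jn_j+p_jp_{j+1}}}{(q)_{n_j}(q)_{p_j}},
\end{equation}
where the sum is over $n_j,p_j\in\bZ_{\ge0}$ such that $m_j(\rho)=2n_j+p_{j-1}+p_{j+1}$ for all $j$.
\end{Theorem}

\begin{proof}
Denote the two sides by $L(\rho)$ and $L'(\rho)$, and let both be zero for odd $k$. We compare the formal sums $\Theta=\sum_\rho L(\rho)Q_\rho$ and $\Theta'=\sum_\rho L'(\rho)Q_\rho$, taken over signatures of all lengths.

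\emph{Step 1: Shuffle algebra.} We multiply symmetric Laurent polynomials by the associative rule
\[
f*g=\sum_{I\sqcup J}f(v_I)g(v_J)\prod_{a\in I,\,c\in J}\frac{v_a-qv_c}{v_a-v_c},
\]
and omit the symbol $*$. Let $e_r=(1-q)v^r$, a function of one variable. By \eqref{defQ}, $Q_\rho=e_{\rho_1}\cdots e_{\rho_k}$. The element $e_re_{s+1}-qe_{r+1}e_s$ is the symmetrization of $v_1^rv_2^s$ times an antisymmetric function, so it is antisymmetric in $r,s$. This relation rewrites any word in the $e_r$ in terms of the $Q_\rho$, without leaving the interval spanned by its indices. In particular,
\begin{gather*}
e_re_{r+1}=qe_{r+1}e_r,\qquad
e_re_{r+2}=qe_{r+2}e_r+(q-1)e_{r+1}^2,\\
e_re_{r+3}=qe_{r+3}e_r+(q^2-1)e_{r+2}e_{r+1}.
\end{gather*}
Put $c_r=e_r^2-qe_{r+1}e_{r-1}$. These three relations give
\[
c_0e_0=e_0^3-q^2e_1e_0e_{-1},\qquad
c_0e_1=qe_1e_0^2-q^2e_1^2e_{-1},\qquad
c_0e_2=q^2e_2e_0^2-q^3e_2e_1e_{-1}.
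\]
Using the shift of indices and the anti-automorphism $e_r\mapsto e_{-r}$, we conclude that
\begin{equation}\label{ce}
c_re_s=q^{s-r}e_sc_r,\qquad|s-r|\le2 .
\end{equation}
Such relations are familiar from the quantum $Q$-system \cite{DFK1}.

\emph{Step 2: A product formula for $\Theta'$.} By \eqref{ce}, $c_r^m=e_r^2c_r^{m-1}-q^me_{r+1}c_r^{m-1}e_{r-1}$. Induction on $m$, with $\qb mp=q^p\qb{m-1}p+\qb{m-1}{p-1}$, gives
\[
C_r:=\sum_{m\ge0}\frac{c_r^m}{(q)_m}=\sum_{n,p\ge0}\frac{(-1)^pq^{\binom{p+1}2+pn}}{(q)_n(q)_p}\,e_{r+1}^pe_r^{2n}e_{r-1}^p .
\]
To order a term of $\cdots C_{r+1}C_r\cdots$, we only have to exchange $e_r^{p_{r+1}}$ with $e_{r+1}^{p_r}$ for every $r$. Each exchange gives the factor $q^{p_rp_{r+1}}$. Thus
\[
\Theta'=\cdots C_1C_0C_{-1}\cdots .
\]

\emph{Step 3: A linear relation.} Ordinary multiplication by $\tr V^{\pm1}$ is a derivation $\partial_\pm$ of the shuffle product, with $\partial_\pm e_r=e_{r\pm1}$. By the Pieri rule it acts on formal sums of the $Q_\rho$. By \eqref{orth}, the coefficient of $Q_\rho$ in $\partial_\pm\Theta$ is the integral in \eqref{Spint} with $P_\rho$ replaced by $P_\rho\tr V^{\mp1}$. Since $\tr V=\tr V^{-1}$ on $USp(k)$, we have $\partial_+\Theta=\partial_-\Theta$.

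The same relation holds for $\Theta'$. Indeed,
\[
\partial_+c_r=\partial_-c_{r+1}=c_r':=e_{r+1}e_r-qe_{r+2}e_{r-1},
\]
and \eqref{ce} gives $c_rc_r'=qc_r'c_r$ and $c_r'c_{r+1}=qc_{r+1}c_r'$. Hence $(1-q)\partial_+C_r=c_r'C_r$ and $(1-q)\partial_-C_{r+1}=C_{r+1}c_r'$, so that
\[
(1-q)\,\partial_+\Theta'=\sum_r\cdots C_{r+1}\,c_r'\,C_r\cdots=(1-q)\,\partial_-\Theta' .
\]
Each $Q_\rho$ receives only finitely many contributions here. To see this, cut a monomial in the $c_r,c_r'$ wherever consecutive indices differ by at least $3$. The pieces can be ordered separately, so the indices stay within a distance of the parts of $\rho$ that is bounded in terms of $k$.

\emph{Step 4: Uniqueness.} Both $L$ and $L'$ are unchanged when all parts are shifted by one. Suppose $\rho=(\rho^+,\rho^-)$, where the last part of $\rho^+$ exceeds the first part of $\rho^-$ by at least $5$. Then $L'(\rho)=L'(\rho^+)L'(\rho^-)$ by definition. We also have $L(\rho)=L(\rho^+)L(\rho^-)$. In fact, by \eqref{Oint} and \eqref{OSp},
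\[
L(\rho)=\Bigl(P_\rho,\prod_{m=\pm1,\pm q^{1/2}}\det(1+mV)\cdot\Omega^0\Bigr).
\]
Each of the four applications of \eqref{Pieri} changes a part by at most one. So the two groups of parts never meet, and all coefficients factorize.

We now prove $L=L'$ by induction on $k$. For $k=2$ we have $P_{(0,0)}=1$, $P_{(1,0)}=s_{(1,0)}$ and $P_{(a,0)}=s_{(a,0)}-qs_{(a-1,1)}$ for $a\ge2$. Hence $(1-q)L(a,0)=\delta_{a,0}-q\delta_{a,2}$, in agreement with $L'$.

Let $k>2$. By factorization and induction, $L-L'$ vanishes on every $\rho$ with a gap of at least $5$. So $h=\sum_{\rho_k=0}(L-L')(\rho)Q_\rho$ is a finite sum. A finite combination of the $Q_\rho$ vanishes on the torus $v_1\cdots v_k=1$ exactly when its coefficients sum to zero on each class of signatures modulo shifts. Step 3 therefore says that $(\tr V-\tr V^{-1})h$ vanishes on this torus. The torus is irreducible, and $\tr V-\tr V^{-1}$ is not identically zero on it because $k>2$. Thus $h$ vanishes on the torus. It has one term in each class, so $h=0$.
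\end{proof}

\section{Non-stationary difference equation}\label{sec:proof}

\subsection{An end of type D}

\begin{Proposition}\label{prop:D}
For a unitary matrix $U$,
\begin{equation}\label{Dend}
\sum_lx^l\int_{USp(l)}K_N(U,V)\,\omega^{\rm D}(V)\,dV
=\frac1{\vp(x^2)}\sum_{\lambda,\sigma}x^{2\sigma_1'}\prod_{j\ge1}\qb{m_j(\lambda)}{m_j(\sigma)}g_N(\lambda_j',2\sigma_j')\,P_\lambda(U),
\end{equation}
where $\lambda$ and $\sigma$ run over partitions.
\end{Proposition}

\begin{proof}
We insert \eqref{Kexp} and apply Theorem~\ref{thm:Sp} to $P_\mu$. Since $\mu$ has no negative parts, $p_j=0$ for $j\le0$ and $n_j=0$ for $j<0$. Define $\sigma$ by $m_j(\sigma)=n_j+p_j$ for $j\ge1$. Then
\[
l=2n_0+2\sigma_1',\qquad\mu_j'=2\sigma_j'+p_{j-1}-p_j,\qquad|\mu|=2|\sigma| .
\]
The sum over $n_0$ gives $1/\vp(x^2)$. Summation by parts gives
\[
\sum_{j\ge1}\binom{\mu_j'-\lambda_j'}2=\sum_{j\ge1}\binom{2\sigma_j'-\lambda_j'}2
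+\sum_{j\ge1}\Bigl(p_j\bigl(m_j(\lambda)-2m_j(\sigma)\bigr)+p_j^2-p_jp_{j+1}\Bigr).
\]
The last term cancels $q^{p_jp_{j+1}}$ in \eqref{Spint}. For fixed $\lambda$ and $\sigma$, the sums over the $p_j$ are then independent. Each of them is \eqref{qbin} with $M=m_j(\lambda)$ and $m=m_j(\sigma)$.
\end{proof}

The two ends of a chain are exchanged by reversing the numbering and substituting
\begin{equation}\label{reflect}
V\to V^{-1},\qquad b\to q\kappa/b,\qquad z\to\kappa/z,\qquad\alpha\leftrightarrow\beta .
\end{equation}
This preserves the edge factors and the functional \eqref{bracket}, and it exchanges $\ell$ with $r$. So we write the formulas for ends only at the node $N$.

\subsection{Proof of Theorem \ref{main}}

Under \eqref{BfromC} the factor $R^{\rm C}$ becomes $R^{\rm B}$, because $\vp(x)\vp(-x)\vp(q^{1/2}x)\vp(-q^{1/2}x)=\vp(x^2)$. Hence we need only consider nodes of types A, C and D.

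\emph{Step 1: Separation of the nodes.} Take $n$ copies $z^{(1)},\dots,z^{(n)}$ of the auxiliary variables, and let $\langle\ \rangle_n$ apply \eqref{bracket} to each copy. Put
\[
t_{i,j}=\ell_i^{(1)}\cdots\ell_i^{(j)},\qquad s_{i,j}=r_i^{(1)}\cdots r_i^{(j)},\qquad0\le j\le n,
\]
and $t_{i,j}=s_{i,j}=0$ for all other $j\in\bZ$. By \eqref{Ek}, the part of \eqref{Kexp} with $\lambda_1,\mu_1\le n$ is
\[
\bigl\langle\Phi(s_{i-1};U)\,\Phi(t_i;V^{-1})\bigr\rangle_n .
\]
If the node $N$ has type D, we first integrate it out by \eqref{Dend}, and then keep the terms with $\lambda_1\le n$. They are
\[
\frac1{\vp(x_N^2)}\Bigl\langle\sum_\lambda\prod_jH_{m_j(\lambda)}(s_{N-1,j},y_j)\,P_\lambda(V_{N-1})\Bigr\rangle_n,
\qquad y_j=\begin{cases}\kappa^jt_{N,j}\,x_N^2,&j\ge1,\\0,&j\le0.\end{cases}
\]
The sum has the form \eqref{PieriPhi}, with $y_j$ in place of $\alpha_{N-1}s_{N-1,j-1}$.

Let $\cZ^\epsilon_{[n]}$ be the result of making these truncations on all edges. Then $\cZ_{[n]}^\epsilon\to\cZ^\epsilon$ coefficientwise as $n\to\infty$. Inside the bracket the nodes are independent, and
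\[
\cZ_{[n]}^\epsilon=\Bigl\langle\prod_iI_i\Bigr\rangle_n .
\]

\emph{Step 2: Evaluation at one node.} We omit the index $i$. At a node of type D we have $I=1/\vp(x^2)$. At a node of type A, \eqref{PieriPhi}, \eqref{orth} and \eqref{Mehler} give
\begin{equation}\label{node}
\begin{gathered}
I=\sum_kx^k\bigl(\det(1+\beta V)\Phi(t;V),\ \det(1+\alpha V)\Phi(s;V)\bigr)=\prod_{j\ge0}\mathsf M_j,\\
\mathsf M_j=\mathsf M(t_j,\beta t_{j-1};xs_j,\alpha xs_{j-1}).
\end{gathered}
\end{equation}
Here the sum over $k$ has made the multiplicities $m_j$ independent. If the node on the right has type D, we replace $\alpha s_{j-1}$ by $y_j$. If the node on the left has type D, we replace $\beta t_{j-1}$ by the image of $y_j$ under \eqref{reflect}.

At an end of type C, \eqref{PieriPhi} shows that $\det(1+\gamma V)\Omega^\epsilon=\Phi(s;V)$ for the periodic sequence
\[
s_{2j}=\gamma^\epsilon,\qquad s_{2j+1}=\gamma^{1-\epsilon},\qquad j\in\bZ .
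\]
By Lemma~\ref{lem:O}, \eqref{node} holds there too, with this sequence $s$.

\emph{Step 3: Removal of the first column.} Let $n\ge1$, and write $\ell,r,u$ for the values at $z=z^{(1)}$. A tilde denotes the same quantities formed from $z^{(2)},\dots,z^{(n)}$, with every $x_i$ replaced by $u_ix_i$ and $\epsilon$ replaced by $1-\epsilon$. For $j\ge0$ we have $\widetilde t_j=t_{j+1}/\ell$ and $\widetilde s_j=s_{j+1}/r$. The latter also holds at an end of type C, where $r=1$. For $j\ge1$ we have $\widetilde y_j=y_{j+1}/r_{N-1}$.

The function $\mathsf M(a,b;c,d)$ depends only on the products $ac,ad,bc,bd$. Hence $\widetilde{\mathsf M}_j=\mathsf M_{j+1}$ for $j\ge1$, and $I/\widetilde I=\mathsf M_0\mathsf M_1/\widetilde{\mathsf M}_0$. In type A this ratio is
\[
\frac1{\vp(x)}\cdot\frac{\vp(\alpha\beta ux^2)}{\vp(ux)\vp(\alpha\ell x)\vp(\beta rx)\vp(\alpha\beta x)}\cdot\vp(ux)=R^{\rm A}.
\]
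Next to an end of type D, $\alpha$ is replaced here by $y_1=\kappa u_Nx_N^2$, which is the rule \eqref{fork}. In type C the ratio is
\[
\frac1{\vp(s_0x)\vp(\alpha s_1x)}\cdot
\frac{\vp(\alpha\beta\gamma ux^2)}{\vp(us_1x)\vp(\alpha us_0x)\vp(\beta s_1x)\vp(\alpha\beta s_0x)}\cdot
\vp(us_1x)\vp(\alpha us_0x)=R^{\rm C}.
\]
In type D it is clear that $I/\widetilde I=R^{\rm D}$.

Thus $\prod_iI_i=\prod_iR_i\cdot\prod_i\widetilde I_i$. Applying the bracket to $z^{(2)},\dots,z^{(n)}$ and then to $z^{(1)}$, we obtain
\[
\cZ_{[n]}^\epsilon=\cH^\epsilon\cZ_{[n-1]}^{1-\epsilon}.
\]
Each coefficient of this identity involves finitely many coefficients of $\cZ_{[n-1]}^{1-\epsilon}$, so we may let $n\to\infty$. \qed

\subsection{Proof of Corollary \ref{cor}}

The operator $\mathcal K=\cH^\epsilon\cH^{1-\epsilon}$ fixes $\cZ^\epsilon$. It is triangular, with rational entries and diagonal entries $E_k^2$. In the domain \eqref{domain} we have $|E_k|<1$ for $k\ne0$. This proves uniqueness and rationality.

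Now let $0<|q|,|\kappa|<1$ and $b_i\in\mathbb C^\times$. The numbers \eqref{bracket} are bounded, and $E_k\to0$ as $|k|\to\infty$. Consider the Banach space with norm $\|f\|=\sum_k|f_k|\delta^{|k|}$. The function $\prod_iR_i$ is holomorphic near $\{x=0,\ |z_i|=1\}$ and equals $1$ at $x=0$. Hence $\mathcal K=(q^\Delta\sT)^2+O(\delta)$ in operator norm as $\delta\to0$.

If $E_k^2\ne1$ for $k\ne0$, then $1-(q^\Delta\sT)^2$ is invertible on series without constant term, and the norm of the inverse does not depend on $\delta$. So $1-\mathcal K$ is invertible there for small $\delta$. The series $1+(1-\mathcal K)^{-1}(\mathcal K1-1)$ is a convergent solution, and it equals $\cZ^\epsilon$ by triangularity. \qed

\section{Affine Laumon partition function}\label{sec:A}

In this section we prove Theorem~\ref{typeA}, with the parameters and the rescaled variables fixed there.

\subsection{Comparison of the Hamiltonians}

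We expand each $R_i^{\rm A}$ by \eqref{AB}, with $X=-d_i\overline d_ix_iz_i/b_i$ and $Y=-\kappa b_ix_i/z_{i+1}$. Writing $n_i=k_i-k_{i-1}$, we find
\[
\cH x^k=E_kx^k\cA_C\sum_{a,c}\prod_i
\frac{(-d_i\overline d_ix_i)^{a_i}q^{\binom{a_i}2+a_i(n_i+c_i-c_{i-1})}}{(q)_{a_i}}\,
\frac{(-\kappa b_ix_i/b_{i+1})^{c_i}q^{\binom{c_i+1}2-c_in_{i+1}}}{(q)_{c_i}} .
\]
The sum over $a$ is the action of $\cA_R$ on $x^{k+c}$. Therefore
\begin{equation}\label{Hfact}
\cH=\cA_C\cdot\cA_R\cdot\sT\cdot\cA'\cdot q^\Delta,\qquad
\cA'={:}\prod_i\vp\bigl(x_iq^{1-\vt_{i+1}'}\bigr){:} .
\end{equation}

\begin{Lemma}\label{inversion}
$\cA'\cdot q^\Delta\cdot\cA_L^{-1}=(1-\Lambda)^{-1}q^\Delta$.
\end{Lemma}

\begin{proof}
Let $\Delta(k)=\sum_ik_i(k_i-k_{i+1})$ be the eigenvalue of $\Delta$ on $x^k$. When the left-hand side acts on $x^k$, the coefficient of $x^{k+m}$ is
\[
\sum_{a+c=m}q^{\Delta(k+a)-\sum_ia_in_i-\sum_ic_i(n_{i+1}+a_{i+1}-a_i)}\prod_i\frac{(-1)^{c_i}q^{\binom{c_i+1}2}}{(q)_{a_i}(q)_{c_i}} .
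\]
The first exponent equals $\Delta(k)+\Delta(m)-\sum_im_in_{i+1}+\sum_ic_i(m_{i-1}-m_i)$. By \eqref{qbin} the coefficient is
\[
q^{\Delta(k)+\Delta(m)-\sum_im_in_{i+1}}\prod_i\qb{m_{i-1}}{m_i}.
\]
This is zero unless all $m_i$ are equal, and then it is $q^{\Delta(k)}$.
\end{proof}

The variable $\Lambda$ commutes with all $\vt_i'$, and $\sT\Lambda=\kappa^N\Lambda\sT$. So \eqref{Hfact} and Lemma~\ref{inversion} give
\[
\cH\,\cU=\cA_C\cA_R\sT\,\frac1{(\Lambda;\kappa^N)_\infty}\,q^{\frac12\Delta}
=\frac1{(\kappa^N\Lambda;\kappa^N)_\infty}\,\cA_C\cA_Rq^{\frac12\Delta}\sT=\cU\,\cH^{\glN}.
\]

\subsection{Comparison of the partition functions}

Let $X_k$ be the space of linear maps $A_i\colon V_i\to V_i$, $B_i\colon V_{i-1}\to V_i$, $I_i\colon\mathbb C\to V_i$ and $J_i\colon V_{i-1}\to\mathbb C$, where $\dim V_i=k_i$. Let $G_k=\prod_iGL(V_i)$. A point is stable if the images of the $I_i$ generate $V$. The relations $A_iB_i-B_iA_{i-1}+I_iJ_i=0$ cut out the smooth affine Laumon space $\mathfrak M_k$, of the expected dimension $2|k|$, in $X_k^{\rm st}/G_k$ \cite{FFNR,FR1}.

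The fixed points of $\mathfrak M_k$ are $N$-tuples of partitions $\vec\lambda$. The box $(r,s)$ of $\lambda^{(a)}$ contributes the weight $b_aq^{s-1}\kappa^{r-1}$ to $V_{a+r-1}$. The cotangent character is
\[
T^*=\sum_i\bigl((q-1)V_iV_i^*+(1-q)\kappa V_{i-1}V_i^*+b_iV_i^*+q\kappa b_i^{-1}V_{i-1}\bigr).
\]
The denominator in \cite[Definition 1.5]{III} is the usual arm and leg expression for the tangent weights; see \cite[Appendix B.1]{III}. Thus, with $[y]=y^{-1/2}-y^{1/2}$, the function in \cite[Conjecture 1.6]{III} is
\begin{equation}\label{psi}
\psi=\sum_{\vec\lambda}\frac{\prod_i\prod_{v\in V_i}[\overline d_iv/b_i]\,[b_i/(d_iv)]}{\prod_{\tau\in T^*}[\tau^{-1}]}
\prod_i\Bigl(\frac{b_{i+1}d_i\overline d_i}{q\kappa b_i}\Bigr)^{k_i/2}x_i^{k_i}.
\end{equation}
The rank of $T^*$ is even, and $\det T^*=q^{\Delta(k)}\prod_i(q\kappa b_i/b_{i+1})^{k_i}$. Hence the fixed point formula gives
\begin{equation}\label{stable}
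q^{-\frac12\Delta}\psi=\sum_k\chi(\mathfrak M_k,\mathcal F)\prod_i(d_ix_i)^{k_i},
\end{equation}
where $\mathcal F$ is the tautological class with character $\prod_i\det(1+\alpha_iV_i)\det(1+\beta_iV_i^{-1})$.

On the other hand, expand the integral $\cZ_k$ in $q,\kappa,b_i$ and $q\kappa/b_i$. The result is the equivariant Euler characteristic $\chi(X_k/G_k,\mathcal E)$ on the quotient stack, where $\mathcal E$ is the product of $\mathcal F$ and the Koszul class of the relations. We use the non-abelian localization formula \cite[Sections 1 and 2]{Te}, \cite[Section 1]{TW}:
\begin{equation}\label{NAL}
\chi(X_k/G_k,\mathcal E)=\sum_S\chi\bigl(Z_S,\ \mathcal E\otimes\lambda_{-1}(\nu_S^\vee)^{-1}\bigr).
\end{equation}
Here $S$ runs over the Kirwan--Ness strata for $\prod_i\det V_i$, the stack $Z_S$ is the center of $S$, and $\nu_S$ is its virtual normal bundle. The inverse is expanded in the weights of the destabilizing cocharacter, in the direction for which the unstable terms vanish after a high twist by $\prod_i\det V_i$. Related wall-crossing formulas are studied in \cite{OS}.

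In our case the strata are indexed by the dimension vector $k'$ of the subrepresentation $V'$ generated by the $I_i$. The cocharacter scales $V''=V/V'$, and the expansion is in increasing powers of $V''$. With $k''=k-k'$, the center is $(X_{k'}^{\rm st}/G_{k'})\times(X_{k''}^\circ/G_{k''})$, where $X^\circ$ is the space of the maps $A_i,B_i$ alone.

The class in \eqref{NAL} is the product of $\mathcal E$ on the first factor, the Koszul class on the second factor, and
\[
\prod_i\frac{\det(1+\alpha_iV_i'')\det(1+\beta_iV_i''^{-1})}{\det(1-q\kappa b_{i+1}^{-1}V_i'')\det(1-b_iV_i''^{-1})}\cdot
\frac{\zeta(\kappa V_{i-1}'\otimes V_i''^{-1})\,\zeta(\kappa V_{i-1}''\otimes V_i'^{-1})}{\zeta(V_i'\otimes V_i''^{-1})\,\zeta(V_i''\otimes V_i'^{-1})},
\]
where $\zeta(A)=\det(1-qA)/\det(1-A)$. Only the part of degree zero in $V''$ contributes. The last expression is regular when $V''$ is scaled to zero, with limit $\prod_i\bigl(d_i^{-1}q^{k_{i-1}'-k_i'}\bigr)^{k_i''}$. Therefore
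\begin{equation}\label{wall}
\cZ=\sum_{k'}\chi(\mathfrak M_{k'},\mathcal F)\prod_i(d_ix_i)^{k_i'}\cdot\cZ^\circ\bigl(\{x_iq^{k_{i-1}'-k_i'}\}\bigr),
\end{equation}
where
\[
\cZ^\circ(y)=\sum_ky^k\int_{\prod_iU(k_i)}\prod_i\frac{\zeta(\kappa V_{i-1}\otimes V_i^{-1})}{\det(1-q\,V_i\otimes V_i^{-1})}\,dV_i .
\]
The Cauchy identity \cite[III, (4.4)]{Mac} reads
\[
\zeta(\kappa U\otimes V^{-1})=\sum_\lambda\kappa^{|\lambda|}\prod_{j\ge1}(q)_{m_j(\lambda)}P_\lambda(U)P_\lambda(V^{-1}).
\]
Together with \eqref{orth}, it gives
\[
\cZ^\circ(y)=\sum_\lambda\kappa^{N|\lambda|}\prod_i\frac{y_i^{\lambda_1'}}{\vp(y_i)}
=\frac1{(\kappa^Ny_1\cdots y_N;\kappa^N)_\infty\prod_i\vp(y_i)} .
\]
In \eqref{wall} we have $y_1\cdots y_N=\Lambda$. By \eqref{stable} we conclude that $\cZ=\cU\psi$. Since $\cU$ is invertible, Theorem~\ref{typeA} follows. \qed

\section{Removal of the surface defect}\label{sec:Nek}

We consider the four untwisted types. In type $B_N^{(1)}$ the node $0$ is the end of type D, and in type $C_N^{(1)}$ we take $\epsilon_N=0$. We use the plethystic notation $\Exp[A]=\exp\sum_{n\ge1}p_n[A]/n$. Thus $\det(1+mV)=\Exp[\widetilde mV]$, where $p_n[\widetilde m]=-(-m)^n$.

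The coefficient $Z_k^{\rm Nek}$ of the Nekrasov partition function \cite{NS}, in Molien--Weyl form, is the integral over $G_0(k)$ of the matter determinants times
\[
\begin{array}{ll}
\Exp\bigl[(q_1+q_2-q_1q_2)VV^*+WV^*+q_1q_2W^*V\bigr]&\text{for }U(N),\\[1mm]
(\det V)^{\epsilon_0}\Exp\bigl[(q_1+q_2)S^2V-q_1q_2\wedge^2V+\sqrt{q_1q_2}\,WV\bigr]&\text{for }Sp(N),\\[1mm]
\Exp\bigl[(q_1+q_2)\wedge^2V-q_1q_2S^2V+\sqrt{q_1q_2}\,WV\bigr]&\text{for }SO(n).
\end{array}
\]
Here $W$ is the character of the defining representation. We put $q_1=q$. For the cycle we put $q_2=\kappa^N$ and $W=\sum_{i=1}^N\kappa^{N-i}b_i$. For a chain we put $q_2=\kappa^{2N}$ and
\[
\sqrt{q_1q_2}\,W=\sum_{i=1}^N\bigl(\kappa^{2N-i}b_i+q\kappa^ib_i^{-1}\bigr),
\]
with the additional term $q^{1/2}\kappa^N$ in type $B_N^{(1)}$.

\begin{Proposition}\label{Nek}
Let all $k_i$ with $i\ne0$ tend to infinity, through even values at symplectic nodes. Then
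\[
\lim\frac{\cZ_{k,k_1,k_2,\dots}}{\cZ_{0,k_1,k_2,\dots}}=Z_k^{\rm Nek}
\]
as power series in $q^{1/2},\kappa,b_i,q\kappa/b_i$ and the masses. The masses in $Z_k^{\rm Nek}$ are those of the quiver, multiplied by powers of $\kappa$.
\end{Proposition}

\begin{proof}
Each coefficient of the expansion is a combination of joint moments of traces. By \cite{DS}, the moments of $\tr V^n$, $n\ge1$, tend to those of independent Gaussian variables of variance $n$. For the unitary group these are complex and centered. For the orthogonal and symplectic groups they are real, with mean $0$ for odd $n$ and mean $\eta$ for even $n$, where $\eta=1$ and $\eta=-1$ respectively.

The quadratic denominators of the node factors contribute
\[
\exp\sum_n\frac{q^n}n|\tr V^n|^2,\qquad\text{respectively}\qquad
\exp\sum_n\frac{q^n}{2n}\bigl((\tr V^n)^2+\eta\tr V^{2n}\bigr).
\]
They change the variance to $n/(1-q^n)$ and, in the real case, the mean of $\tr V^{2n}$ to $\eta/(1-q^n)$. So, up to a constant, the limit of the integration over a unitary node is
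\[
\Exp[(1-q)XV^*]\,f[V]\longmapsto f[X].
\]
Over an orthogonal node it is
\[
\Exp[(1-q)XV]\longmapsto\Exp[S^2X-q\wedge^2X],
\]
and over a symplectic node $S^2$ and $\wedge^2$ are exchanged.

For a chain we first integrate over the node $N$. There $X=\kappa V_{N-1}+(b_N+c)/(1-q)$, with $c=\widetilde\alpha_N+\widetilde\beta_N+\widetilde\gamma_N$ in type C, $c=q^{1/2}$ in type B and $c=0$ in type D. Then, for chains and for the cycle, we integrate over the nodes $N-1,\dots,1$. This makes the substitutions
\[
V_i=\kappa V_{i-1}+\frac{b_i+\widetilde\beta_i}{1-q}.
\]
The terms of the exponent that involve $V_0$ are those of the Nekrasov integrand with the stated $q_2$ and $W$. The remaining terms do not depend on $k$ and cancel in the ratio.
\end{proof}

\end{document}
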